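\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,babel,hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Superintegrable Billiards with Non-Conic Reflection Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct smooth algebraic curves on the round sphere, arbitrarily close to the equator and containing no arc of a conic section, whose billiards are superintegrable with $C^\infty$ first integrals. Their periodic trajectories fill an open set of full measure, and yet they have positive topological entropy. These walls belong to a family depending on an arbitrary function. The same principle gives superintegrable Kepler and Hooke billiards with non-conic arcs as walls, in the plane, on the sphere and in the hyperbolic plane. It also gives bounded Liouville integrable Euclidean billiard tables in $\R^3$ whose boundary is not made of quadrics.
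\end{abstract}

\section{Introduction}

Let $(M,g)$ be a Riemannian surface, $U$ a force function on it, and $\B\subset M$ a curve. In the mechanical billiard $(M,g,U,\B)$ a particle obeys $\nabla_{\dot q}\dot q=\nabla U(q)$ until it meets the wall $\B$, where the normal component of its velocity is reversed. The energy $E=\frac12 g(\dot q,\dot q)-U$ is conserved.

We call the billiard \emph{integrable}, resp. \emph{superintegrable}, if the underlying system has one, resp. two, further $C^\infty$ first integrals which are invariant under the reflections and which, together with $E$, are independent on an open set of full measure.

The classical integrable examples have conic sections as walls. This is so for the free billiard in an ellipse, for Jacobi's Hooke billiard, and for Boltzmann's Kepler billiard \cite{GJ}. Takeuchi and Zhao \cite{TZ1}, \cite{TZ2} unified these examples: confocal conic sections are integrable walls for the Lagrange problem in all three geometries of constant curvature.

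Much work has gone into showing that there are no other walls. For free billiards on surfaces of constant curvature with an integral polynomial in the velocity, this is a theorem of Bolotin, Bialy, Mironov and Glutsyuk \cite{Bol}, \cite{BM}, \cite{Glu}, which does not require convexity. A proof of the Birkhoff conjecture for convex planar tables foliated by caustics near the boundary is given in the recent preprint \cite{OAI}. Rigidity theorems for Kepler and two-center billiards with analytic integrals are found in \cite{BBDT}, \cite{BT}.

In the opposite direction, Mironov and Yin \cite{MY} showed that billiards in convex cones are integrable. These are scattering systems, in which each trajectory escapes after finitely many reflections.

Periodic trajectories are expected to be rare as well. Ivrii \cite{Ivr} conjectured that they have measure zero in every smooth Euclidean table. On the sphere this fails for the hemisphere and for certain polygons \cite{BKNZ}, \cite{Luc}, and Gutkin \cite{Gut} gave smooth tables with an open set of periodic trajectories. In those examples the periodic trajectories are reflected at geodesic pieces of the wall.

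In this paper we show that smooth integrability does not force a conic wall, even for a compact table with real-analytic boundary on the round sphere. Let $N$ be odd, and let $a:\R\to(0,1]$ be a smooth, even, $\pi/3$-periodic function with
\begin{equation}\label{eq:a}
|(\log a)^{(j)}|\le 1,\qquad j=1,2,3 .
\end{equation}
We set
\begin{equation}\label{eq:kf}
k(x)=a(x)\sin^N 3x,\qquad
f(x)=\frac1{\sqrt3}\int_x^{x+\pi/3}k(u)\sin\Bigl(u-x-\frac\pi6\Bigr)du .
\end{equation}
Thus $f$ is the unique solution of $f''+f=k$ with $f(x+\pi/3)=-f(x)$. Let $\Omega$ be the domain of the unit sphere which lies above the closed curve
\begin{equation}\label{eq:wall}
x\longmapsto \frac{(\cos x,\ \sin x,\ f(x))}{\sqrt{1+f(x)^2}} .
\end{equation}

\begin{theorem}\label{thm:sphere}
There is $N_0$ such that for every odd $N\ge N_0$ and every $a$ as above, the free billiard in $\Omega$ has the following properties.
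\begin{enumerate}
\item[(i)] The periodic trajectories whose length is a multiple of $\pi$ contain an open set of full measure of the phase space.
\item[(ii)] The billiard is superintegrable.
\item[(iii)] It has a compact invariant set of trajectories transversal to the wall on which the flow is a suspension of a full shift. In particular its topological entropy is positive.
\end{enumerate}
\end{theorem}

For constant $a$ the function $f$ is a trigonometric polynomial, so the wall is algebraic. It tends to the equator in $C^\infty$ as $a\to0$. Since it is analytic and has isolated inflection points, it contains no arc of a conic section. To our knowledge, these are the first integrable free billiards on a surface of constant curvature inside a smooth closed curve other than a conic section. They also appear to be the first smooth spherical tables, apart from the hemisphere, in which almost every trajectory is periodic.

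The same mechanism works in the presence of a force. Take polar coordinates $(\rho,\theta)$ in the plane, on the sphere or in the hyperbolic plane, and let $w=1/\rho$, $\cot\rho$ or $\coth\rho$ respectively. The attractive Kepler and Hooke problems have the force functions $U=mw$ and $U=-m/w^2$ with $m>0$. The spherical Hooke problem is taken on the open hemisphere.

\begin{theorem}\label{thm:kepler}
In any of these six problems, let $\B$ be a smooth arc $w=b(\theta)$, where $\theta$ runs over a compact interval of length less than $\pi$, and suppose that
\[
b'\neq0,\qquad b''+b\le0 .
\]
Let $\B$ reflect on both sides. Then the billiard is superintegrable. Every bounded trajectory which avoids the center and the end points of $\B$, and is never tangent to $\B$, is periodic.
\end{theorem}

The conditions say that the arc is transversal to the centered circles and bends away from the center. No equation is imposed on it. Finally, we obtain examples in Euclidean space.

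\begin{theorem}\label{thm:cone}
Let $\mathcal K\subset\R^3$ be the cone over a domain $\Omega$ of Theorem \ref{thm:sphere}. For any smooth central force function on $\R^3\setminus\{0\}$, including $U=0$, the billiards in $\mathcal K$ and in the bounded table $\mathcal K\cap\{|q|<1\}$ have four $C^\infty$ first integrals, independent on an open set of full measure, three of which are in involution. For the Kepler and Hooke billiards in $\mathcal K$, almost every bounded trajectory is periodic.
\end{theorem}

Note that our integrals are not analytic and that $\Omega$ is not convex. Thus there is no conflict with the rigidity theorems above or with the Birkhoff conjecture for convex tables. What Theorem \ref{thm:sphere} shows is that ``polynomial'' cannot be replaced by ``smooth'' in \cite{Glu}, even for algebraic walls. That smooth integrability is compatible with positive entropy was discovered by Bolsinov and Taimanov \cite{BoT}, for a geodesic flow in dimension three.

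Our method is to join two orbits of the underlying system by an edge when one is a reflection of the other. A billiard trajectory runs around a component of this graph, and we prove that almost every component is a finite tree. The main difficulty comes from the nearly tangent orbits, which form arbitrarily long paths that branch near the inflection points. To control them we use focusing estimates of the kind introduced by Wojtkowski, Markarian and Donnay \cite{Woj}, \cite{Mar}, \cite{Don}, and Lazutkin's parameter and adiabatic invariant \cite{Laz}. All the estimates we need are proved below.

The paper is arranged in the following way. Section \ref{sec:graph} introduces the reflection graph. Section \ref{sec:wall} collects properties of the wall \eqref{eq:wall} and of its chords. Theorem \ref{thm:sphere} is proved in Section \ref{sec:sphere}, Theorem \ref{thm:kepler} in Section \ref{sec:kepler}, and Theorem \ref{thm:cone} in Section \ref{sec:cone}.

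\section{Principles of the Reflection Graph}\label{sec:graph}

In this section the underlying system is the free motion in the round projective plane, or one of the six problems of Theorem \ref{thm:kepler}. An \emph{orbit} is the unoriented curve traced by a solution of this system, together with its energy. We keep the word \emph{trajectory} for the billiard.

In the first case let $\mathcal O$ be the set of orbits of positive energy. In the second case let it be the set of orbits which are neither radial nor circular, and whose energy is not the threshold between bounded and unbounded motions. Then $\mathcal O$ is a three-dimensional manifold, with $E$ as one of the local coordinates. Its elements are embedded curves, and those of a given energy are all closed or all unbounded. They fill an open subset of full measure of the phase space. The projection of this subset to $\mathcal O$ is a submersion, and the preimage of a compact set is closed in the phase space.

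Let $\B$ be a compact embedded smooth curve, closed or with two end points, which reflects on both sides. The \emph{reflection graph} has the orbits as vertices. For each point $x$ at which an orbit meets $\B$, an edge joins the orbit to its reflection at $x$.

An orbit in $\mathcal O$ is \emph{regular} if it avoids the end points of $\B$, is nowhere tangent or orthogonal to $\B$, and has all its reflections in $\mathcal O$. Regular orbits form an open set of full measure. Each has finitely many reflections, and these are given by local diffeomorphisms of $\mathcal O$.

A \emph{chain} is a path without backtracking. It consists of points $x_0,x_1,\dots$ of $\B$ and orbits $\ell_0,\ell_1,\dots$ such that $x_n\ne x_{n+1}$ both lie on $\ell_n$, and for $n\ge1$ the orbit $\ell_{n-1}$ is transversal to $\B$ at $x_n$ and is reflected there into $\ell_n$.

\begin{prop}\label{prop:graph}
Suppose that there is a null set $Z\subset\mathcal O$ which contains an orbit of every infinite chain of regular orbits. Let $\mathcal T$ be the set of orbits whose component is a finite tree of regular orbits. Then $\mathcal T$ is open and of full measure, and the billiard is superintegrable. A trajectory starting on a closed orbit in $\mathcal T$ is periodic, and its period is the sum of the periods of the orbits in the tree.
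\end{prop}

\begin{proof}
The set $\mathcal T$ is open by transversality. If a component consists of regular orbits and is infinite or contains a cycle, then it contains an infinite chain. Hence an orbit outside $\mathcal T$ is joined, through finitely many regular orbits, to $Z$ or to a non-regular orbit. Such paths are described by countably many local diffeomorphisms, so the complement of $\mathcal T$ is a null set.

Consider a tree of closed orbits. We claim that a particle arriving at $x\in\B$ with velocity $v$ runs once through every orbit of the branch attached at $x$, and then leaves $x$ with velocity $v$. Indeed it first leaves along the reflected orbit $\ell'$ with the reflected velocity $v'$. By induction on the size of the branch, at every other point of $\ell'\cap\B$ it makes an excursion and then resumes its motion along $\ell'$. So it comes back to $x$ with velocity $v'$, which is reflected into $v$. Applying the claim at each point where the initial orbit meets $\B$ gives the statement on periodicity.

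The space of components of $\mathcal T$ is a three-dimensional manifold, locally finitely covered by $\mathcal T$. By Vitali's theorem we can fill it, up to a null set, with disjoint closed coordinate balls. Write each of them as $\{y_0^2+y_1^2+y_2^2\le1\}$ with $y_0$ an affine function of $E$, and put $\beta=\exp(-1/(1-|y|^2))$. The functions $E,\beta,y_1\beta$ are independent in the open ball wherever $y_2\ne0$. Pulled back to the phase space and extended by zero, $\beta$ and $y_1\beta$ are smooth first integrals invariant under the reflections. We sum them over all balls, with positive coefficients so small that both series converge in $C^\infty$ on compact sets. The sums $I_1,I_2$ are the required integrals.
\end{proof}

We shall often use the following elementary fact.

\medskip\noindent
(C) \emph{If $z''+z\ge0$, resp. $>0$, on an interval of length less than $\pi$ with midpoint $\bar x$, then $z(x)/\cos(x-\bar x)$ is a convex, resp. strictly convex, function of $\tan(x-\bar x)$.}

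\section{Properties of the Wall and of Its Chords}\label{sec:wall}

In this section and the next, $\eta=N^{-1/2}$ and $N$ is large. The positive constants $c,C$, and those implied by $O$, $\lesssim$ and $\asymp$, are independent of $N$ and $a$.

\subsection{Passage to the Projective Plane}

Since $f(x+\pi)=-f(x)$, the antipodal map preserves the curve \eqref{eq:wall} and exchanges its two sides. The billiard in $\Omega$ is therefore the billiard in the projective plane whose two-sided wall $\B$ is the image of this curve. We parametrize $\B$ by $x\in\R/\pi\Z$.

Give the direction $(\cos x,\sin x,y)$ the coordinates $(x,y)$. The wall is $y=f(x)$, and the lines other than meridians are the graphs $y=\ell(x)$ with $\ell''+\ell=0$. If $\ell$ meets $\B$ at $x$, its \emph{relative slope} there is $p=\ell'(x)-f'(x)$. The line through the points $x$ and $s$ of $\B$ has at $x$ the relative slope
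\begin{equation}\label{eq:p}
p(x,s)=\frac1{\sin(s-x)}\int_x^s k(u)\sin(s-u)\,du .
\end{equation}
A graph makes the angle $\arctan(y'/\sqrt{1+y^2})$ with the parallels. Hence, at a given $x$, the cotangent of the angle between $\ell$ and $\B$ is proportional to $1/p+\chi$, where $\chi=f'/(1+f^2+f'^2)$. The relative slopes $p^-,p^+$ of a line and of its reflection thus satisfy
\begin{equation}\label{eq:refl}
p^++p^-+2\chi p^+p^-=0,\qquad\text{so that}\qquad \lambda:=-\frac{p^+}{p^-}=1+2\chi p^+ .
\end{equation}
As $|k|\le1$ and $\int_0^\pi|k|\lesssim\eta$, we have
\[
|f|+|f'|+|\chi|\lesssim\eta,\qquad |\chi'|\lesssim1,\qquad |p(x,s)|\lesssim\eta .
\]
For the last bound choose the representative of $s$ with $|s-x|\le\pi/2$.

The three inflection points $0,\pi/3,2\pi/3$ cut $\B$ into three open \emph{arcs}. Let $r(x)$ be the distance from $x$ to $\frac\pi3\Z$. If $s$ is not on the arc of $x$, then
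\begin{equation}\label{eq:sin}
|\sin(s-x)|\gtrsim r(x)+r(s).
\end{equation}
The wall is preserved by the isometries $(x,y)\mapsto(x+\pi/3,-y)$ and $(x,y)\mapsto(\pi/3-x,y)$. We use them freely to normalize.

\subsection{The Scale of the Curvature}

On the arcs we define
\[
\sigma(x)=\int_0^{r(x)}k,\qquad \Lambda(x)=\int_0^{r(x)}k^{2/3},\qquad
t=\frac{\sigma}{|k|},\qquad \gamma=\frac{k'}{k},\qquad \psi=|k|^{-1/3}.
\]
Thus $\Lambda$ is Lazutkin's distance to the nearest inflection point, and $t$ is the length over which $k$ varies by a bounded factor. We also set
\[
F(x)=f(x)-f'(0)\sin x=\int_0^xk(u)\sin(x-u)\,du .
\]

\begin{prop}\label{prop:scale}
On each arc $\gamma'\le-8N$ and $t|\gamma|\le1$. The function $t$ is $1$-Lipschitz, and $t$ and $|k|$ are nondecreasing functions of $r$. Moreover
\[
t^{-1}\asymp|\gamma|+\sqrt N,\qquad r/N\lesssim t\lesssim\eta r,\qquad
|\gamma'|\lesssim t^{-2},\qquad |\gamma''|\lesssim t^{-3},
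\]
$\Lambda\asymp t\psi^{-2}=\sigma\psi$, and $F\asymp\sigma t$ on $(0,\pi/6]$.
\end{prop}

\begin{proof}
Let $0<x\le\pi/6$, so that $r=x$. We have $\gamma=3N\cot3x+(\log a)'$. Hence $\gamma'\le-8N$, and $\gamma(x)\ge\gamma(\pi/6)=0$. For $t_0=(\gamma+\sqrt N)^{-1}$ the same formula gives $r/N\lesssim t_0\lesssim\eta r$, and then
\[
|\gamma'|\lesssim N/r^2\lesssim t_0^{-2},\qquad |\gamma''|\lesssim N/r^3\lesssim t_0^{-3}.
\]
It follows that $k\asymp k(x)$ on $[x-t_0,x]$. On the other hand,
\[
k(x-v)\le k(x)\exp(-\gamma(x)v-4Nv^2),\qquad 0\le v<x .
\]
Integration gives $\gamma\sigma\le k$, $\sigma\asymp kt_0$, $\Lambda\asymp k^{2/3}t_0$ and $F\asymp kt_0^2$. Finally $t'=1-\gamma t\in[0,1]$.
\end{proof}

\subsection{Lines Which Meet the Wall Again}

\begin{prop}\label{prop:again}
\begin{enumerate}
\item[(a)] Suppose that a line through $x\in\B$ and its reflection at $x$ both meet $\B$ at points other than $x$. Then $x$ is not an inflection point, and $|p^-|\le\frac65\sigma(x)$.
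\item[(b)] If $x$ and $s$ lie on different arcs and $|p(x,s)|\le2\sigma(x)$, then $\Lambda(s)\lesssim N\Lambda(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $F$ is positive and increasing on $(0,\pi/3]$. Since $F(\pi-s)=F(s)$ and $F''+F\le0$ on $[\pi/3,2\pi/3]$, fact (C) gives $F\ge F(\pi/3)$ on that interval.

We may assume $0\le x\le\pi/6$ and $-2\pi/3\le s<\pi/3$. For $s>x$ we have $p(x,s)>0$. For $s<x$,
\[
p(x,s)=-\int_s^xk(u)\frac{\sin(u-s)}{\sin(x-s)}\,du .
\]
As $x-s\le5\pi/6$, the quotient of sines is at most $1+\sqrt3(x-u)$. Also
$\int_0^xk(u)(x-u)\,du=\int_0^x tk\le t(x)\sigma(x)$. Therefore, for all $s\ne x$,
\begin{equation}\label{eq:lower}
p(x,s)\ge-(1+C\eta)\sigma(x)+\mathbf 1_{\{s<0\}}\frac{F(|s|)}{\sin(x-s)} .
\end{equation}
We also see that $p(0,s)>0$ for all $s$. In the situation of (a), $p^+=-\lambda p^-$ with $\lambda=1+O(\eta^2)$, and both slopes satisfy \eqref{eq:lower}. This proves (a).

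In (b) we have $s<0$, and we may assume $r(s)>x$. Put $r_*=\min(|s|,\pi/6)$, so that $r_*\ge r(s)$ and $r_*\ge|s|/4$. By \eqref{eq:lower} and Proposition \ref{prop:scale},
\[
\sigma(x)\gtrsim\frac{F(|s|)}{|s|}\gtrsim\frac{F(r_*)}{r_*}\gtrsim\frac{\sigma(r_*)}{N}\ge\frac{\sigma(s)}N .
\]
The claim follows since $\Lambda\asymp\sigma\psi$ and $\psi(s)\le\psi(x)$.
\end{proof}

\subsection{Chords of One Arc}

\begin{prop}\label{prop:chord}
Let $x$ and $s=x\pm d$, $d>0$, lie in $(0,\pi/3)$. Put $p=|p(x,s)|$ and $q=|p(s,x)|$, and suppose that $p\le2\sigma(x)$ and $q\le2\sigma(s)$. Then $k$ and $t$ vary by bounded factors between $x$ and $s$. With $k,t,\gamma$ evaluated at $x$, we have $d\lesssim t$, $p\asymp q\asymp kd$, and
\begin{align}
\frac kp-\cot\frac d2&\ge\mp\frac23\gamma+c\frac d{t^2},\label{eq:ch1}\\
\frac kp-\cot\frac d2&=\frac{\psi(s)/\psi(x)-1}{\sin d}\mp\frac\gamma3+O\Bigl(\frac{d^2}{t^3}+d\Bigr),\label{eq:ch2}\\
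q\,\psi(s)&=p\,\psi(x)\exp O(d^2/t^2).\label{eq:ch3}
\end{align}
\end{prop}

\begin{proof}
Let $e$ be an end point of the chord at which $r$ is smallest. Then $k\ge k(e)$ on the chord, so by \eqref{eq:p} the relative slope at $e$ is at least $k(e)d/2$ in absolute value. Hence $d\le4t(e)$. On the chord we have $|\gamma|\le1/t(e)$ and $t(e)\le t\le t(e)+d$. This proves the first assertions.

By symmetry take $s=x+d$. Put $z=\gamma d$, which is bounded. From \eqref{eq:p},
\[
p=kd\,Q\,(1+O(d^2)),\qquad Q=\int_0^1(1-v)\frac{k(x+vd)}{k(x)}\,dv .
\]
We have $k(x+vd)\le k(x)e^{zv-4Nd^2v^2}$ and $Nd^2\lesssim1$. So $Q\le(1-cNd^2)\varphi(z)$, where $\varphi(z)=(e^z-1-z)/z^2$. The function
\[
H(z)=\frac{z^2}{2}-\Bigl(1-\frac z3\Bigr)(e^z-1-z)
\]
satisfies $H(0)=H'(0)=0$ and $3H''=1-(1-z)e^z\gtrsim z^2$ for bounded $z$. Thus $H\gtrsim z^4$, which gives $1/\varphi(z)\ge2-\frac23z+cz^2$. Consequently
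\[
\frac kp\ge\frac2d-\frac23\gamma+c(\gamma^2+N)d-Cd .
\]
This implies \eqref{eq:ch1}, since $\cot(d/2)\le2/d$ and $N$ is large.

Now put $z_2=\gamma'd^2$. Up to errors $O(d^3/t^3)$, Taylor's formula gives
\[
Q=\frac12+\frac z6+\frac{z^2+z_2}{24},\qquad
\frac1Q=2-\frac{2z}3+\frac{z^2}{18}-\frac{z_2}6,\qquad
\frac{\psi(s)}{\psi(x)}=1-\frac z3+\frac{z^2}{18}-\frac{z_2}6 .
\]
This proves \eqref{eq:ch2}. Finally, up to factors $\exp O(d^2/t^2)$, we have $p=\frac12kd\,e^{z/3}$, $q=\frac12kd\,e^{2z/3}$ and $\psi(s)=\psi(x)e^{-z/3}$, whence \eqref{eq:ch3}.
\end{proof}

\section{Superintegrable Spherical Billiards}\label{sec:sphere}

For a chain, let $p_n^-$ and $p_n^+$ be the relative slopes of $\ell_{n-1}$ and $\ell_n$ at $x_n$. We write $q_n=|p_n^-|$ and $p_n=|p_n^+|=\lambda_nq_n$. A subscript $n$ on a function denotes its value at $x_n$. A finite chain ending at $x_n$ includes the reflected line $\ell_n$.

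We call the point $x_n$, $n\ge1$, \emph{admissible} if $0<q_n\le\frac65\sigma_n$. At such a point
\begin{equation}\label{eq:adm}
\lambda_n=1+O(\eta q_n),\qquad p_n\le2\sigma_n,\qquad |\gamma_n|\le\frac1{t_n}\le\frac65\frac{|k_n|}{q_n}.
\end{equation}
By Proposition \ref{prop:again}, all points $x_n$, $n\ge1$, of an infinite chain are admissible.

\subsection{Passages Along an Arc}

A \emph{passage} is a block of consecutive admissible points of a chain which lie on one arc. We number them $x_1,\dots,x_m$. On $(0,\pi/3)$ the slope $p(x,s)$ has the sign of $s-x$, so by \eqref{eq:refl} a passage is monotone. We always normalize it by
\[
0<x_1<\dots<x_m<\pi/3,\qquad p_n^-<0<p_n^+ .
\]
Put $d_n=x_{n+1}-x_n$ and $\delta_n=q_n/\sigma_n$. By Proposition \ref{prop:chord}, each chord of the passage adjacent to $x_n$ has length $\asymp q_n/k_n=\delta_nt_n$. Let $Y=q_1\psi_1$, and let $\Lambda_*$ be the maximum of $\Lambda$ on $[x_1,x_m]$.

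\begin{prop}\label{prop:passage}
For every passage we have $\sum_n\delta_n^2\lesssim1$ and $\sum_n|\log\lambda_n|\lesssim1$. For $1\le n\le m$,
\begin{equation}\label{eq:passage}
\frac{q_n}{k_n}\asymp Y\psi_n^2,\qquad mY\lesssim\Lambda_*\lesssim m\Lambda_n .
\end{equation}
In particular no infinite chain stays eventually on one arc.
\end{prop}

\begin{proof}
Consider a chord of the passage with end points $x<s\le\pi/6$. On it $k$ is increasing and log-concave, so \eqref{eq:p} gives
\[
|p(s,x)|\le k(s)\tan\frac d2,\qquad
|p(x,s)|\ge k(x)\tan\frac d2\,\Bigl(1+c\log\frac{k(s)}{k(x)}\Bigr).
\]
Since $\sigma=kt$ and $t(s)\ge t(x)$, we obtain
\[
\frac{|p(x,s)|/\sigma(x)}{|p(s,x)|/\sigma(s)}\ge1+c\log\frac{\sigma(s)}{\sigma(x)}=1+c\int_x^s\frac{du}{t(u)} .
\]
For $x=x_n$ the last integral is $\asymp\delta_n\asymp\delta_{n+1}$, while $\lambda_n=1+O(\eta\delta_n)$. Thus $\delta_n-\delta_{n+1}\gtrsim\delta_n^2$. Symmetrically, $\delta_{n+1}-\delta_n\gtrsim\delta_n^2$ if $x_n\ge\pi/6$. Summation gives $\sum\delta_n^2\lesssim1$. Also $\sum|\log\lambda_n|\lesssim\sum q_n\lesssim1+\sum d_n\lesssim1$.

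By \eqref{eq:ch3} it follows that $q_n\psi_n\asymp Y$, which is the first relation in \eqref{eq:passage}. It implies $Y\asymp\delta_n\Lambda_n\lesssim\Lambda_n$, and that the integral of $k^{2/3}$ over each chord is $\asymp Y$. The integral of $k^{2/3}$ over $[x_1,x_m]$ lies between $\Lambda_*-\Lambda_n$ and $2\Lambda_*$. The other two inequalities follow. The first of them bounds $m$ in terms of $Y$.
\end{proof}

\subsection{Expansion in a Passage}

Let a chain depend smoothly on a parameter $\tau$. Put $\xi_n=\partial_\tau x_n$ and $J_n=\partial_\tau\ell_n$, so that $J_n''+J_n=0$. Differentiating $\ell(x)=f(x)$ and $p=\ell'(x)-f'(x)$, we find for each of the two lines at a point $x$ of the chain
\begin{equation}\label{eq:var}
J(x)=-p\,\xi,\qquad \partial_\tau p=J'(x)-k\,\xi .
\end{equation}

\begin{prop}\label{prop:expand}
Let $x_1,\dots,x_m$ be a passage preceded by a point $x_0$ outside its arc. Suppose that $J_0(x_1)\ne0$ and $|J_0(x_0)|\le|J_0(x_1)|$. Then $\xi_1,\dots,\xi_m$ are nonzero and of the same sign, and
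\begin{equation}\label{eq:dq}
|\partial_\tau q_n|\le\tfrac{11}{10}k_n|\xi_n| .
\end{equation}
For every $s$ outside the open arc we have $|J_m(s)|\ge|J_m(x_m)|>0$ and
\begin{equation}\label{eq:expand}
|J_m(s)|\gtrsim\frac{m^2\sqrt{\Lambda_1\Lambda_m}}{\eta\,\Lambda_*}\,\sqrt{\frac{r(s)}{r_1}}\;|J_0(x_1)| .
\end{equation}
\end{prop}

\begin{proof}
\emph{The mirror equation.} When $\xi_n\neq0$, put $A_n=-J_n'/J_n$ and $B_n=J_{n-1}'/J_{n-1}$, both evaluated at $x_n$. We differentiate $1/p_n^++1/p_n^-=-2\chi_n$ and use \eqref{eq:var}. This gives
\begin{equation}\label{eq:mirror}
A_n+\lambda_nB_n=\frac{k_n}{p_n}+\lambda_n\frac{k_n}{q_n}+2\chi_n'p_n=(2+O(\eta))\frac{k_n}{q_n}.
\end{equation}
For $n<m$ put $\rho_n=-J_n(x_{n+1})/J_n(x_n)$ and $R_n=(\rho_n-1)/\sin d_n$. Since $J_n''+J_n=0$,
\begin{equation}\label{eq:AB}
A_n=\cot\frac{d_n}2+R_n,\qquad
B_{n+1}=\frac{\rho_n^{-1}+\cos d_n}{\sin d_n}=\cot\frac{d_n}2-\frac{R_n}{\rho_n}.
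\end{equation}

\emph{An invariant cone.} By the hypothesis and \eqref{eq:sin},
\[
|B_1|\le\frac2{|\sin(x_1-x_0)|}\lesssim\frac1{r_1}\lesssim\eta\,\frac{k_1}{q_1}.
\]
So $A_1=(2+O(\eta))k_1/q_1$. If $m\ge2$, then \eqref{eq:ch1} and \eqref{eq:adm} yield
\begin{equation}\label{eq:R1}
R_1\ge A_1-\frac{k_1}{p_1}-\frac23|\gamma_1|\ge\Bigl(\frac15-O(\eta)\Bigr)\frac{k_1}{q_1}.
\end{equation}
For $1<n<m$, as long as $R_{n-1}>0$, equations \eqref{eq:mirror} and \eqref{eq:AB} give
\begin{equation}\label{eq:ricc}
R_n=V_n+\frac{\lambda_n}{R_{n-1}^{-1}+\sin d_{n-1}},
\end{equation}
where
\[
V_n=\Bigl(\frac{k_n}{p_n}-\cot\frac{d_n}2\Bigr)+\lambda_n\Bigl(\frac{k_n}{q_n}-\cot\frac{d_{n-1}}2\Bigr)+2\chi_n'p_n .
\]
Apply \eqref{eq:ch1} to both brackets. The terms in $\gamma_n$ cancel up to $O(\eta d_n/t_n)$, and $\chi_n'p_n=O(d_n)$. Since $t_n\lesssim\eta$, we get $V_n\gtrsim d_n/t_n^2$.

It follows by induction that
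\begin{equation}\label{eq:cone}
R_n\ge c_0/t_n,\qquad 1\le n<m,
\end{equation}
for a small constant $c_0$. Indeed $t_{n-1}\le t_n+d_{n-1}$, so the last term of \eqref{eq:ricc} is at least $c_0/t_n-Cc_0d_n/t_n^2$, and $V_n$ makes up for the loss.

Hence $\rho_n>1$, and by \eqref{eq:var} the $\xi_n$ are nonzero and of the same sign. For $n\ge2$ we get from \eqref{eq:AB}, \eqref{eq:ch1} and \eqref{eq:adm}
\[
0<B_n\le\cot\frac{d_{n-1}}2\le\frac{k_n}{q_n}+\frac23|\gamma_n|\le\frac95\frac{k_n}{q_n}.
\]
As $\partial_\tau q_n=(k_n-q_nB_n)\xi_n$, our bounds on $B_n$ prove \eqref{eq:dq}. By \eqref{eq:mirror} they also give $A_n\asymp k_n/q_n$ for all $n$.

\emph{The growth along the passage.} Put $u_1=1$ and $u_{n+1}=\rho_nu_n$. We claim that
\begin{equation}\label{eq:growth}
u_m\gtrsim m\,\psi_m/\psi_1 .
\end{equation}
Assume $m\ge2$. Let $\Pi_1=1$ and $\Pi_n=\lambda_2\cdots\lambda_n\asymp1$. Set $D_n=\Pi_n\sin d_n$ and
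\[
(\mathcal Lu)_n=\frac{u_{n+1}-u_n}{D_n}-\frac{u_n-u_{n-1}}{D_{n-1}},\qquad 1<n<m .
\]
Equation \eqref{eq:ricc} says that $(\mathcal Lu)_n=V_nu_n/\Pi_n$. So the slopes $(u_{n+1}-u_n)/D_n=R_nu_n/\Pi_n$ increase with $n$, and
\begin{equation}\label{eq:S}
S_i:=\sum_{l=i}^{m-1}\frac{D_l}{u_lu_{l+1}}
\le\frac{\Pi_i}{R_iu_i}\sum_{l=i}^{m-1}\Bigl(\frac1{u_l}-\frac1{u_{l+1}}\Bigr)
\le\frac{\Pi_i}{R_iu_i^2}.
\end{equation}
Put $e_n=(\mathcal L\psi)_n/\psi_n-(\mathcal Lu)_n/u_n$. Applying \eqref{eq:ch2} to both brackets of $V_n$, we find $|e_n|\lesssim d_n^2/t_n^3+d_n/t_n$. By Proposition \ref{prop:passage},
\begin{equation}\label{eq:e}
\sum_nt_n|e_n|\lesssim\sum_n(\delta_n^2+d_n)\lesssim1 .
\end{equation}

We compare $u$ with
\[
v_n=\psi_n\sum_{l<n}\frac{D_l}{\psi_l\psi_{l+1}} .
\]
It satisfies $v_1=0$ and $\psi\,\mathcal Lv=v\,\mathcal L\psi$, and by \eqref{eq:passage} also $v_m\asymp mY\psi_m$. Let $h_n=v_n/u_n$ and $W_n=u_nu_{n+1}(h_{n+1}-h_n)/D_n$. Then $W_1=1/\psi_1$ and $W_n-W_{n-1}=e_nu_n^2h_n$. Summing twice, we obtain
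\[
h_n\le\frac{S_1}{\psi_1}+\sum_{1<i<n}|e_i|\,u_i^2S_i\,h_i .
\]
By \eqref{eq:S}, \eqref{eq:R1} and \eqref{eq:cone}, we have $S_1\lesssim q_1/k_1=Y\psi_1^2$ and $u_i^2S_i\lesssim t_i$. Gronwall's inequality and \eqref{eq:e} give $h_m\lesssim Y\psi_1$. This proves \eqref{eq:growth}.

\emph{The exit.} We have
\[
J_m(s)=J_m(x_m)\bigl(\cos(s-x_m)-A_m\sin(s-x_m)\bigr).
\]
For $s$ outside the open arc, $A_m|\sin(s-x_m)|\gtrsim r_m/t_m\gtrsim1/\eta$. So $|J_m(s)|\ge|J_m(x_m)|$. Moreover $|J_m(x_m)|\asymp u_m|J_0(x_1)|$ and $A_m\asymp1/(Y\psi_m^2)$. With \eqref{eq:sin} and \eqref{eq:growth} we conclude that
\[
|J_m(s)|\gtrsim\frac{m\sqrt{r_m\,r(s)}}{Y\psi_1\psi_m}\,|J_0(x_1)| .
\]
Inserting $\psi^2\asymp t/\Lambda\lesssim\eta r/\Lambda$ and $Y\lesssim\Lambda_*/m$ gives \eqref{eq:expand}.
\end{proof}

\subsection{Coding of the Chains}

Fix a point $x_0$ on one of the arcs. Let $\ell_0(\tau)$ be the line through $x_0$ with relative slope $\tau$, so that $J_0(s)=\sin(s-x_0)$. We call a chain starting with $x_0,\ell_0(\tau)$ \emph{admissible} if $x_1$ is not on the arc of $x_0$ and all its points $x_n$, $n\ge1$, are admissible.

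Such a chain splits into maximal passages. Proposition \ref{prop:expand} applies to the first one since $J_0(x_0)=0$. Its conclusion for one passage is its hypothesis for the next, so it applies to all of them.

The \emph{symbol} of $x_n$ consists of its arc and the sign of $k_np_n^-$. It is constant along a passage. By (C), a line has at most one transversal intersection with $\B$ with a given symbol. Thus $\tau$ and the symbols determine the chain.

\begin{prop}\label{prop:interval}
The values of $\tau$ which give an admissible chain $x_0,\dots,x_n$ with prescribed symbols form an interval, possibly empty. For $n\ge1$, the point $x_n$ is a strictly monotone function of $\tau$ on it.
\end{prop}

\begin{proof}
The second statement follows from the first, since $\xi_n\ne0$. We prove the first by induction, starting from the interval $\R$ for $n=0$. Let $T$ be the interval for the first $n$ symbols. For each $s$ outside the open arc of $x_n$ we have $J_n(s)\ne0$, so $\ell_n(s)$ is strictly monotone on $T$.

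Normalize the next symbol to be the arc $(0,\pi/3)$ with $p_{n+1}^-<0$. On this arc $z=\ell_n-f$ satisfies $z''+z<0$. By (C), it has a zero there with $z'<0$ if and only if $z(\pi/3)<0$ and $z>0$ somewhere on the arc.

If $x_n$ is on another arc, then $J_n$ has a constant sign on $T\times[0,\pi/3]$, so each of these two conditions defines a subinterval of $T$. If $x_n$ is on the same arc, then a new zero of this kind requires $p_n^+>0$. In that case the second condition holds automatically, and the first defines a subinterval. So in both cases $x_{n+1}$ exists on an interval $T'$, where it is smooth.

It remains to show that the subset of $T'$ on which $G=q_{n+1}-\frac65\sigma_{n+1}\le0$ is an interval. At a zero of $G$ the chain is admissible, so \eqref{eq:dq} holds there. Now $\sigma'=k$ on $(0,\pi/6)$, $\sigma'=-k$ on $(\pi/6,\pi/3)$, and $\frac65>\frac{11}{10}$. Hence at a zero of $G$,
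\begin{equation}\label{eq:G}
\frac{dG}{dx_{n+1}}<0\ \text{ if }x_{n+1}<\frac\pi6,\qquad
\frac{dG}{dx_{n+1}}>0\ \text{ if }x_{n+1}>\frac\pi6 .
\end{equation}

If $x_n$ is on another arc, then $x_{n+1}$ is strictly monotone on all of $T'$ by \eqref{eq:var}. By \eqref{eq:G}, $G$ cannot be positive between two points where $G\le0$.

If $x_n$ is on the same arc, then $x_{n+1}\le\pi/6$ implies $q_{n+1}\le\sigma_{n+1}$ by \eqref{eq:p}. So $x_{n+1}>\pi/6$ at every zero of $G$. At such a zero $\xi_{n+1}$ has the sign of $\xi_n$, which is constant on $T$. Thus $\partial_\tau G$ is nonzero and has the same sign at all zeros of $G$, and there is at most one zero.
\end{proof}

\subsection{Periodicity and Superintegrability}

We can now prove parts (i) and (ii) of Theorem \ref{thm:sphere}.

\begin{proof}
We first show that, for fixed $x_0$, the values of $\tau$ which start an infinite admissible chain form a null set. Call $j=\lfloor-\log\Lambda(x)\rfloor$ the \emph{depth} of a point $x$. There are countably many depths, so we may fix the depth $j_1$ of $x_1$.

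By Proposition \ref{prop:passage}, an infinite admissible chain has infinitely many maximal passages. For the $i$-th one we record its symbol, its number of points $m_i$, the depths $j_i$ and $j_i'$ of its first and last points, and the halves of the arc containing these two points. These data determine its $\Lambda_*$ up to a factor $e$. Indeed $\Lambda_*=\Lambda(\pi/6)$ if the two halves differ, and otherwise $\Lambda_*$ is attained at the first or the last point. Let $\Lambda_*^{(i)}$ be such an approximate value, depending only on the depths and the halves. By \eqref{eq:passage} and Proposition \ref{prop:again}(b),
\begin{equation}\label{eq:constraints}
m_i\ge c\,\Lambda_*^{(i)}e^{\max(j_i,j_i')},\qquad |j_{i+1}-j_i'|\le C\log N .
\end{equation}

Fix the data of the first $n$ passages, and the symbol of the point $x_\nu$ which follows them. We multiply the inequalities \eqref{eq:expand}, in which the factors $\sqrt r$ telescope. We also have $|J_0(x_1)|\gtrsim\sqrt{r_0r_1}$ and $q_\nu\lesssim\sqrt{r_\nu}$. By \eqref{eq:var} it follows that
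\[
\frac1{|\xi_\nu|}\le\frac C{\sqrt{r_0}}\prod_{i=1}^n\omega_i,\qquad
\omega_i=C\eta\,\frac{\Lambda_*^{(i)}\,e^{(j_i+j_i')/2}}{m_i^2}.
\]
The data determine all the symbols up to $x_\nu$. By Proposition \ref{prop:interval}, the map $\tau\mapsto x_\nu$ is therefore injective on the set of $\tau$ having these data, and its image lies in one arc. So this set has measure at most $Cr_0^{-1/2}\prod\omega_i$.

We now sum over the data, using \eqref{eq:constraints}. First,
\[
\sum_{m_i}\omega_i\lesssim\eta\,e^{-|j_i-j_i'|/2}.
\]
The sum of this over $j_i'$, the symbols and the halves is $O(\eta)$. Given $j_i'$, there are $O(\log N)$ choices of $j_{i+1}$. Hence the total measure is at most
\[
Cr_0^{-1/2}\Bigl(\frac{C\log N}{\sqrt N}\Bigr)^n ,
\]
which tends to zero as $n\to\infty$ when $N$ is large.

The pairs $(x_0,\tau)$ which start an infinite admissible chain form a Borel set, since by finite branching they are those which start admissible chains of every length. By Fubini's theorem this set is null, and so is the set $Z$ of the corresponding lines $\ell_0$. By Propositions \ref{prop:again} and \ref{prop:passage}, every infinite chain becomes admissible once a finite initial part is removed. So it contains a line of $Z$.

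Proposition \ref{prop:graph} now gives (ii). It also gives (i), because every line of the projective plane has length $\pi$.
\end{proof}

\subsection{A Horseshoe}

We prove part (iii) of Theorem \ref{thm:sphere} by treating $N\to\infty$ as an anti-integrable limit in the sense of \cite{AA}. All limits below are uniform in $a$.

\begin{proof}
Let $\alpha=a(\pi/6)$, and let $\bar x_j=\pi/6+j\pi/3$ be the midpoints of the arcs. The functions $(-1)^jk(\bar x_j+\eta X)/\alpha$ are bounded on their arcs by $e^{-4X^2}$, and converge locally uniformly to $K(X)=e^{-9X^2/2}$. Set
\[
\Phi(X)=\int_{-\infty}^XK,\qquad P(X,X')=\frac1{X'-X}\int_X^{X'}K(v)(X'-v)\,dv .
\]
By \eqref{eq:p}, the quantity $(-1)^jp(\bar x_j+\eta X,\bar x_i+\eta X')/(\alpha\eta)$ converges to $-\Phi(X)$ for $i=j-1$, to $\Phi(-X)$ for $i=j+1$, and to $P(X,X')$ for $i=j$, $X\ne X'$. The convergence is locally in $C^1$, since
\[
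\partial_xp(x,s)=p(x,s)\cot(s-x)-k(x),\qquad \partial_sp(x,s)=-\frac{p(s,x)}{\sin(s-x)} .
\]

Given $\varepsilon\in\{1,2\}^\Z$, we look for a bi-infinite increasing chain with $\varepsilon_j$ points near $\bar x_j$. In the limit the equations \eqref{eq:refl} for different $j$ decouple. If $\varepsilon_j=1$ the equation is $\Phi(-X)=\Phi(X)$, which has the nondegenerate solution $X=0$. If $\varepsilon_j=2$ the equations are
\[
P(X,X')-\Phi(X)=0,\qquad P(X',X)+\Phi(-X')=0 .
\]
They are solved by $(-X_*,X_*)$, where $\int_0^{X_*}K=\int_{X_*}^\infty K$. The Jacobian matrix there has the eigenvalues
\[
-2K(X_*)\qquad\text{and}\qquad \frac1{X_*}\int_0^{X_*}K-2K(X_*).
\]
The number $3X_*$ is the upper quartile of the standard normal law, so $3X_*<1$ and $K(X_*)>e^{-1/2}>\frac12$. Both eigenvalues are thus negative.

For large $N$, the inverse function theorem in the space of bounded sequences gives, for every $\varepsilon$, a unique chain near the limit solution. By uniqueness and compactness its points depend continuously on $\varepsilon$. Shifting $\varepsilon$ by three places translates the chain by $\pi$.

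We next show that each line $\ell$ of such a chain has a third transversal intersection with $\B$, at which $|p|>\frac65\sigma$.

Suppose that $\ell$ joins points near $-\pi/6$ and $\pi/6$. The sinusoid $\ell-f'(0)\sin x$ agrees with $F$ at these points, where it takes values of opposite signs and of size $\asymp\alpha\eta^2$. So it vanishes between them, at distance $\asymp1$ from both, with slope $\asymp\alpha\eta^2$. Near this zero $F$, $F'$ and $\sigma$ are $O(\alpha e^{-cN})$, which gives the required intersection.

Suppose that $\ell$ joins two points near $\pi/6$. Both $f'(0)$ and $f(\pi/6)=\frac12f'(0)+F(\pi/6)$ are negative and of size $\asymp\alpha\eta$. By the symmetry of the limit solution,
\[
\ell(x)=f(\pi/6)\bigl(\cos(x-\pi/6)+o(1)\bigr)\quad\text{in }C^1 .
\]
Since $f(2\pi/3)=0$ and $f'(2\pi/3)=f'(0)$, the line crosses $\B$ near $2\pi/3$ with $p\asymp\alpha\eta$. There $\sigma=O(\alpha e^{-cN})$.

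There is no fourth intersection. Indeed, by (C), between two consecutive zeros of $\ell-f$ the function $k$ takes the sign of $\ell-f$ somewhere. So $\ell-f$ has at most three sign changes modulo $\pi$. A further zero without sign change would give five sign changes for a nearby line.

By Proposition \ref{prop:again}(a), the reflection of $\ell$ at its third point meets $\B$ nowhere else. A particle reflected there runs once around this line and then resumes its motion along $\ell$. Hence each of our chains is followed by a billiard trajectory, with length at most $2\pi$ between consecutive points of the chain. These trajectories are transversal to $\B$, depend continuously on $\varepsilon$, and determine $\varepsilon$. At unit speed they form a compact invariant set, on which the flow is a suspension of the third power of the shift on $\{1,2\}^\Z$.
\end{proof}

\section{Superintegrable Kepler and Hooke Billiards}\label{sec:kepler}

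We turn to the proof of Theorem \ref{thm:kepler}. The coordinates $(\theta,w)$ express the projective correspondence of the three geometries, as used in \cite{TZ2}, so that all six problems can be treated at once.

\begin{proof}
Let $\kappa\in\{0,1,-1\}$ be the curvature of the surface and $L$ the angular momentum. Along a non-radial orbit,
\begin{equation}\label{eq:binet}
\dot\theta=L(w^2+\kappa),\qquad \frac{d^2w}{d\theta^2}+w=\frac{U'(w)}{L^2}>0 .
\end{equation}
The orbit lies on the graph of a $2\pi$-periodic solution $w(\theta)$ of the second equation. The function $z=w-b$ satisfies $z''+z>0$. By (C), the orbit meets $\B$ at most twice, and $z<0$ between two intersections. A radial orbit meets $\B$ in at most one point.

We claim that there is no infinite chain. Suppose that there is one. Orient $\ell_n$ so that $\theta$ moves from $\theta(x_n)$ towards $\theta(x_{n+1})$, and let $L_n$ be its angular momentum. With $h=b(\theta)-w$, we have $\dot h>0$ on $\ell_n$ at $x_n$, and $\dot h<0$ at $x_{n+1}$. Hence the velocity of $\ell_n$ at $x_n$ is the elastic reflection of the velocity of $\ell_{n-1}$, and not its opposite. Let $\mu_n>0$ be the value of $\dot h$ after this reflection.

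The jump of the velocity at $x_n$ is $2\mu_n\nabla h/|\nabla h|^2$. Taking its product with $\partial_\theta$ gives
\[
L_n-L_{n-1}=2\mu_n\,b'/|\nabla h|^2 .
\]
The last factor has a constant sign and is bounded away from zero. The $L_n$ are bounded, as the energy is fixed and $\B$ is compact. Therefore $\sum\mu_n<\infty$.

We now argue in the manner of Halpern \cite{Hal}. Extend $b$ to a slightly larger interval. Then $\ddot h$ is a smooth function on the phase space near $\B$. At points of $\B$ with $\dot h=0$, equations \eqref{eq:binet} give
\[
\ddot h=\dot\theta^2(b''+b)-(w^2+\kappa)^2U'(w)<0,
\]
and by continuity this holds at zero velocity too. By compactness, a solution leaving $\B$ with small $\dot h=\mu>0$ returns to $h=0$ after a time $O(\mu)$, with $\dot h=-\mu+O(\mu^2)$. Hence $1/\mu_{n+1}\le1/\mu_n+C$ for large $n$. This gives $\sum\mu_n=\infty$, a contradiction.

Proposition \ref{prop:graph} now applies with $Z=\emptyset$, so the billiard is superintegrable. Moreover, a trajectory as in the statement uses only finitely many orbits, and so has only finitely many possible states at the wall. If it is bounded and meets the wall, then it does so infinitely often, and it is periodic since the motion is reversible. If it is bounded and never meets the wall, then it is a closed orbit.
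\end{proof}

\section{Integrable Billiards in Three-Dimensional Cones}\label{sec:cone}

It remains to prove Theorem \ref{thm:cone}.

\begin{proof}
Write $q=\rho\,\mathbf n$ with $|\mathbf n|=1$, and let $L=q\times\dot q$. We describe the phase space by $\rho$, $\dot\rho$ and the tangent vector $(\mathbf n,\rho^2\dot{\mathbf n})$ of the unit sphere, whose length is $|L|$. Under a central force this vector moves along the great circle orthogonal to $L$. A reflection at $\partial\mathcal K$ preserves $\rho$ and $\dot\rho$, and acts on this vector as the reflection at $\partial\Omega$. A reflection at $\rho=1$ only changes the sign of $\dot\rho$.

The integrals $I_1,I_2$ of the spherical billiard, evaluated on $(\mathbf n,\rho^2\dot{\mathbf n})$, are therefore smooth first integrals of both billiards, and so is $|L|^2$. These three functions are independent on an open set of full measure. They do not depend on $\dot\rho$, so they remain independent when we add
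\[
E=\frac{\dot\rho^2}2+\frac{|L|^2}{2\rho^2}-U(\rho).
\]
Since $I_1$ is a function of $L$ alone, $E$, $|L|^2$ and $I_1$ are in involution.

For the Kepler and Hooke billiards in $\mathcal K$, the function $w=1/\rho$ satisfies the second equation of \eqref{eq:binet}, with $\theta$ the length traced by $\mathbf n$. So $w$ is $2\pi$-periodic in $\theta$ along bounded trajectories with $L\ne0$. By Theorem \ref{thm:sphere}(i), for almost every initial condition $\mathbf n$ is periodic in $\theta$ with a period in $\pi\Z$. Hence almost every bounded trajectory closes up.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} S. Aubry, G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, \emph{Physica D} 43 (1990).

\bibitem{BBDT} S. Baranzini, V. Barutello, I. De Blasi, S. Terracini, On the Birkhoff conjecture for Kepler billiards, arXiv:2507.08446.

\bibitem{BT} S. Baranzini, S. Terracini, Analytic rigidity and symbolic dynamics for two-centre billiards, arXiv:2609.02310.

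\bibitem{BM} M. Bialy, A. E. Mironov, Algebraic Birkhoff conjecture for billiards on sphere and hyperbolic plane, \emph{J. Geom. Phys.} 115 (2017).

\bibitem{BKNZ} V. Blumen, K. Y. Kim, J. Nance, V. Zharnitsky, Three-period orbits in billiards on the surfaces of constant curvature, \emph{Int. Math. Res. Not.} (2012), 5014--5024.

\bibitem{Bol} S. V. Bolotin, Integrable billiards on surfaces of constant curvature, \emph{Math. Notes} 51 (1992).

\bibitem{BoT} A. V. Bolsinov, I. A. Taimanov, Integrable geodesic flows with positive topological entropy, \emph{Invent. Math.} 140 (2000).

\bibitem{Don} V. J. Donnay, Using integrability to produce chaos: billiards with positive entropy, \emph{Comm. Math. Phys.} 141 (1991).

\bibitem{GJ} G. Gallavotti, I. Jauslin, A theorem on ellipses, an integrable system and a theorem of Boltzmann, preprint, 2020.

\bibitem{Glu} A. Glutsyuk, On polynomially integrable Birkhoff billiards on surfaces of constant curvature, \emph{J. Eur. Math. Soc.} 23 (2021).

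\bibitem{Gut} E. Gutkin, A few remarks on periodic orbits for planar billiard tables, arXiv:math/0612039, Appendix 2.

\bibitem{Hal} B. Halpern, Strange billiard tables, \emph{Trans. Amer. Math. Soc.} 232 (1977), 297--305.

\bibitem{Ivr} V. Ya. Ivrii, Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary, \emph{Funct. Anal. Appl.} 14 (1980), 98--106.

\bibitem{Laz} V. F. Lazutkin, The existence of caustics for a billiard problem in a convex domain, \emph{Math. USSR Izv.} 7 (1973).

\bibitem{Luc} J. Lucas Gonz\'alez, Reflective projective billiards in the plane: odd periods, period five, and metric rigidity, arXiv:2609.28817.

\bibitem{Mar} R. Markarian, Billiards with Pesin region of measure one, \emph{Comm. Math. Phys.} 118 (1988).

\bibitem{MY} A. E. Mironov, S. Yin, Integrability of billiards inside cones as a discrete-time Hamiltonian system, arXiv:2603.28347.

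\bibitem{OAI} OpenAI, Rigidity of smooth billiards with a continuous caustic collar, preprint, September 2026, github.com/openai/math.

\bibitem{TZ1} A. Takeuchi, L. Zhao, Conformal transformations and integrable mechanical billiards, arXiv:2110.03376.

\bibitem{TZ2} A. Takeuchi, L. Zhao, Projective integrable mechanical billiards, arXiv preprint, March 2022.

\bibitem{Woj} M. Wojtkowski, Principles for the design of billiards with nonvanishing Lyapunov exponents, \emph{Comm. Math. Phys.} 105 (1986).

\end{thebibliography}

\end{document}
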